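\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\GL}{\mathsf{GL}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A short proof that Weyl distance and incidence graphs determine a vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Join an $i$-space and a $j$-space of a projective space when their intersection has dimension exactly $k$, or when it has dimension at least $k$. De Schepper and Van Maldeghem showed that each nontrivial bipartite graph obtained in this way determines the projective space, up to duality. We give a short and elementary proof, valid over all skew fields. In particular, the field of order 2 no longer requires the classification of finite simple groups.
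\end{abstract}

\section{Introduction}

Let $V$ be a right vector space of dimension $n+1$ over a skew field $\L$, with projective space $\PG(n,\L)$. Call two $j$-spaces \emph{collinear} if they meet in a $(j-1)$-space. Chow \cite{Chow} deduced from the Fundamental Theorem of Projective Geometry that, for $0<j<n-1$, this relation determines $\PG(n,\L)$ up to duality.

De Schepper and Van Maldeghem \cite{DV} extended this to the bipartite graphs $\Gamma^n_{i,j;k}(\L)$ and $\Gamma^n_{i,j;\geq k}(\L)$. Their biparts are the set of $i$-spaces and the set of $j$-spaces (two separate copies if $i=j$), and adjacency means that the intersection has dimension exactly $k$, respectively at least $k$. Earlier results concern complementary subspaces (Blunck and Havlicek \cite{BH}), maximal distance (Huang and Havlicek \cite{HH}) and bounded distance (Lim \cite{Lim}).

The proof in \cite{DV} first separates the containment graphs from the others by means of a poset of neighborhoods. It then classifies the so-called round-up triples and round-up quadruples, and finds the parameters from series of derived graphs. The quadruples are not available for $|\L|=2$. That case is deduced from the work of Liebeck, Praeger and Saxl \cite{LPS} on maximal subgroups of symmetric groups, which depends on the classification of finite simple groups.

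Our proof recovers collinearity by a single test. Roughly, two vertices pass it if their common neighbors, \emph{with at most one exception}, are covered by the neighborhoods of one or two further vertices. Apart from the easy case of containment graphs, a direct construction shows that non-collinear pairs fail. Collinear pairs pass, except in certain finite graphs. In those, the power of $|\L|$ dividing the number of common neighbors singles them out. Chow's theorem then finishes the proof, and yields the parameters at the same time.

Several ingredients are borrowed. With one further vertex and no exception, the test is the condition of \cite{BH,HH}. It is closely related to Lim's argument, to the round-up triples of \cite{KV}, and to the earlier work \cite{AV} on opposite chambers. The use of two further vertices is a one-sided form of the round-up quadruples of \cite{DV}, and Lemma~\ref{extend} is a variant of Lemma~3.1 of that paper. Separating relations by counting is a standard device for association schemes; powers of $q$ in valencies are compared, for instance, in \cite{LPW}. What we add is the construction in Proposition~\ref{key}, which replaces both classifications, the allowance of one exception, and the count in Section~\ref{finite}, which replaces the group theory. No result of \cite{DV} is used. We do not discuss its supplementary results on sets.

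\section{Statements of the results}

Let $V'$ be a right vector space of dimension $n'+1$ over a skew field $\L'$. We view its dual $V'^*$ as a right vector space over the opposite skew field $\L'^{\op}$. A semi-linear bijection $\sigma:V\to V'$ gives a \emph{collineation} $U\mapsto\sigma(U)$. A semi-linear bijection $\sigma:V\to V'^*$ gives a \emph{duality} $U\mapsto\sigma(U)^\perp$, where $\perp$ denotes the annihilator. A graph isomorphism is \emph{induced} by such a map if it acts as that map on the subspaces underlying the vertices.

In both results below we assume $-1\leq k\leq i\leq j\leq n-1$ and $-1\leq k'\leq i'\leq j'\leq n'-1$, with $i,i'\geq0$ and $n\geq2$. We put
$$(i^*,j^*,k^*)=(n-1-j,\ n-1-i,\ n-1+k-i-j).$$

\begin{main}\label{main1}
Let $\Gamma=\Gamma^n_{i,j;k}(\L)$ and $\Gamma'=\Gamma^{n'}_{i',j';k'}(\L')$.
\begin{itemize}
\item[$(i)$] The graph $\Gamma$ is a matching if $i=j=k$, the bipartite complement of a matching if $i=j=k+1\in\{0,n-1\}$, and has no edges if $n+k<i+j$.
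\item[$(ii)$] We have $\Gamma\cong\Gamma^n_{i^*,j^*;k^*}(\L^{\op})$.
\item[$(iii)$] Suppose $i+j\leq n-1$, $(i,j)\neq(0,0)$, $k<j$ and $i'+j'\leq n'-1$. Then $\Gamma\cong\Gamma'$ if and only if $(i,j,k,n)=(i',j',k',n')$ and either $\L'\cong\L$, or $i+j=n-1$ and $\L'\cong\L^{\op}$. Every isomorphism is induced by a collineation or, only if $i+j=n-1$, by a duality.
\end{itemize}
\end{main}

\begin{main}\label{main2}
Let $\Gamma=\Gamma^n_{i,j;\geq k}(\L)$ and $\Gamma'=\Gamma^{n'}_{i',j';\geq k'}(\L')$.
\begin{itemize}
\item[$(i)$] The graph $\Gamma$ is complete bipartite if $k=-1$ or $n+k\leq i+j$, is the bipartite complement of $\Gamma^n_{i,j;k-1}(\L)$ if $k=i+j+1-n$, and equals $\Gamma^n_{i,j;k}(\L)$ if $k=i$.
\item[$(ii)$] We have $\Gamma\cong\Gamma^n_{i^*,j^*;\geq k^*}(\L^{\op})$.
\item[$(iii)$] Suppose $i+j\leq n-1$, $-1\neq k<j$ and $i'+j'\leq n'-1$. Then the conclusions of Main Result~\ref{main1}$(iii)$ hold.
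\end{itemize}
\end{main}

The proof also shows that a graph $\Gamma$ from the one part $(iii)$ can be isomorphic to a graph $\Gamma$ from the other only if $k=i$ in both.

\begin{rem}
These are the two Main Results of \cite{DV}, with one amendment. There, parts $(ii)$ are stated with $\L$ in place of $\L^{\op}$, and parts $(iii)$ with $\L'\cong\L$ only. This makes no difference if $\L\cong\L^{\op}$. In general the amendment is needed: for $i+j=n-1$, taking annihilators gives an isomorphism between the graphs over $\L$ and $\L^{\op}$ with the same parameters.
\end{rem}

\textbf{Notation.} From now on \emph{all dimensions are vector space dimensions}. Put $N=n+1$, $c=k+1$ and $\{a,b\}=\{i+1,j+1\}$. We do not prescribe which of $a,b$ is larger, so whatever we prove for the bipart $\cB$ of $b$-spaces holds for both biparts. We write $\Gamma(X)$ for the neighborhood of a vertex $X$, and $\Gamma(X,Y)=\Gamma(X)\cap\Gamma(Y)$. A \emph{pair} consists of two distinct vertices of $\cB$.

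The \emph{distance} of $X,Y\in\cB$ is $b-\dim(X\cap Y)$, so collinear means at distance 1. The \emph{pencil} of a collinear pair $\{X,Y\}$ consists of the $|\L|+1\geq3$ members of $\cB$ between $X\cap Y$ and $X+Y$. The group $\GL(V)$ acts on $\Gamma$, preserving each bipart, and is transitive on the pairs at any given distance.

\section{Proofs}

\subsection{Generalities}

Parts $(i)$ hold because the intersection of an $a$-space $A$ and a $b$-space $X$ has dimension between $\max\{0,a+b-N\}$ and $\min\{a,b\}$. Parts $(ii)$ follow from
\begin{equation}\label{perp}
\dim(A^\perp\cap X^\perp)=N-a-b+\dim(A\cap X),
\end{equation}
and they imply the ``if'' statements of parts $(iii)$.

Call $\Gamma$ \emph{admissible} if it satisfies the hypotheses on $\Gamma$ in one of the parts $(iii)$. Then $a+b\leq N$, and $\Gamma$ has one of the following types.
\begin{center}
\begin{tabular}{c|l|l}
type & parameters & $A$ is adjacent to $X$ if\\ \hline
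0 & $c=0$, $(a,b)\neq(1,1)$ & $A\cap X=0$\\
I & $c=\min\{a,b\}$, $a\neq b$ & $A\subset X$ or $X\subset A$\\
II & $1\leq c<\min\{a,b\}$ & $\dim(A\cap X)\geq c$\\
III & $1\leq c<\min\{a,b\}$ & $\dim(A\cap X)=c$
\end{tabular}
\end{center}
The bipartite complement of a graph of type 0 has type I or II.

\begin{lemma}\label{avoid}
A finite-dimensional vector space over $\L$ is not the union of $m$ proper subspaces in each of the following cases: $\L$ is infinite; $m\leq2$; $m=3$ and one of the subspaces has codimension at least $2$.
\end{lemma}

\begin{proof}
Let $\L$ be infinite. By induction there is a vector outside the first $m-1$ subspaces, and there is a vector outside the last one. An affine line containing both meets each subspace at most once, so it is not covered.

Let $|\L|=q$ be finite. We may assume that the space has dimension $h\geq2$. Two proper subspaces miss at least $(q-1)^2q^{h-2}$ nonzero vectors, and a subspace of codimension at least 2 contains fewer than $q^{h-2}$ of them.
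\end{proof}

\begin{lemma}\label{extend}
Let $a+b\leq N$, let $U$ be a subspace with $\dim U\leq a$, and let $\cS\subseteq\cB$ be finite. If $\L$ is finite, assume that $|\cS|\leq2$, or that $|\cS|=3$ and $U$ meets a member of $\cS$ nontrivially. Then some $a$-space $A\supseteq U$ satisfies $A\cap X=U\cap X$ for all $X\in\cS$.
\end{lemma}

\begin{proof}
If $\dim U<a$, then $U+X$ has codimension at least $1+\dim(U\cap X)$. By Lemma~\ref{avoid}, some vector lies outside $U+X$ for all $X\in\cS$. Adjoining it to $U$ changes none of the intersections. Repeat until $\dim U=a$.
\end{proof}

For subspaces $D\subseteq Z\subseteq E$ and $A$, put $\overline Z=Z/D$ and $\overline A=((A\cap E)+D)/D$. The modular law gives
\begin{equation}\label{modular}
\dim(A\cap Z)=\dim(A\cap D)+\dim(\overline A\cap\overline Z).
\end{equation}
Taking $\dim E/D=2$, we obtain the following fact.

\begin{lemma}\label{pencil}
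As $Z$ runs through a pencil, $\dim(A\cap Z)$ is constant, except possibly for one member, where it is larger by one.\qed
\end{lemma}

\begin{lemma}\label{basic}
Let $\Gamma$ be admissible.
\begin{itemize}
\item[$(i)$] Every collinear pair has a common neighbor, and $\Gamma$ is connected.
\item[$(ii)$] The graph $\Gamma$ has type $0$ if and only if $\Gamma(X)\subseteq\Gamma(Y)\cup\Gamma(Z)$ for some $X,Y,Z\in\cB$ with $X\notin\{Y,Z\}$.
\item[$(iii)$] Distinct vertices of $\cB$ have distinct neighborhoods.
\item[$(iv)$] The graph $\Gamma$ is not a matching, the bipartite complement of a matching, or complete bipartite.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $X,Y$ be collinear. If $c<b$, apply Lemma~\ref{extend} to a $c$-subspace of $X\cap Y$. If $c=b<a$, take an $a$-space containing $X+Y$. Connectivity follows, since any two $b$-spaces are linked by a chain of collinear pairs and every $a$-space has a neighbor.

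$(ii)$ In type 0, three members of a pencil will do, by Lemma~\ref{pencil}. If $c\geq1$, choose a $c$-space $U\subseteq X$ containing a vector outside $Y\cup Z$. Lemma~\ref{extend} extends $U$ to a neighbor of $X$ adjacent to neither $Y$ nor $Z$.

$(iii)$ Use $(ii)$ with $Y=Z$, after complementing if $\Gamma$ has type 0.

$(iv)$ Matchings and complete bipartite graphs are excluded by $(i)$ and $(iii)$. If $\Gamma$ were the complement of a matching, it would have type 0 by $(ii)$. Its complement would then be an admissible matching, a contradiction.
\end{proof}

The Fundamental Theorem of Projective Geometry \cite[Chapter II]{Artin} says that, for $\dim V\geq3$, a bijection between the point sets of $V$ and $V'$ which preserves lines in both directions is induced by a semi-linear bijection. We need Chow's theorem \cite{Chow} for two possibly different spaces, and recall the classical argument.

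\begin{theorem}[Chow]\label{chow}
Let $2\leq b\leq N-2$. A bijection $\psi$ from the $b$-spaces of $V$ to the $b'$-spaces of $V'$ which preserves collinearity in both directions is induced by a collineation or a duality.
\end{theorem}

\begin{proof}
Not all pairs are collinear, so $2\leq b'\leq\dim V'-2$. The maximal cliques for collinearity are the \emph{stars} (all $b$-spaces through a $(b-1)$-space) and the \emph{tops} (all $b$-spaces in a $(b+1)$-space). Two of them share more than one element precisely when they are a star and a top of incident subspaces. This relation defines a connected bipartite graph, so $\psi$ preserves or interchanges the two kinds. Replacing $V'$ by its dual if necessary, we may assume that it preserves them.

The action on stars is a bijection from $(b-1)$-spaces to $(b'-1)$-spaces which, together with $\psi$, preserves incidence. Hence it preserves tops, and so collinearity, in both directions. We repeat this step until all pairs are collinear, that is, until we reach the points on both sides. There the tops are the lines, and the Fundamental Theorem provides a collineation. It induces $\psi$, because incidence was preserved at each step.
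\end{proof}

\subsection{Covered pairs}

In this subsection $\Gamma$ has type I, II or III. A pair $\{X,Y\}$ is \emph{covered} if $\Gamma(X,Y)\neq\emptyset$ and there are $Z_1,Z_2\in\cB\setminus\{X,Y\}$, with $Z_1=Z_2$ if $\Gamma$ is finite, such that
$$\bigl|\Gamma(X,Y)\setminus(\Gamma(Z_1)\cup\Gamma(Z_2))\bigr|\leq1.$$
This definition refers only to the abstract graph.

\begin{lemma}\label{easy}
Collinear pairs are covered, except possibly when $\Gamma$ is finite of type \emph{III} and $(a,b)\neq(c+1,c+1)$.
\end{lemma}

\begin{proof}
Let $X,Y$ be collinear. They have a common neighbor by Lemma~\ref{basic}. We take $Z_1,Z_2$ in their pencil and use Lemma~\ref{pencil}. In types I and II, every $A\in\Gamma(X,Y)$ is adjacent to the whole pencil. In type III, it is adjacent to all members but at most one, and meets that member in dimension $c+1$. So for infinite $\Gamma$ any $Z_1\neq Z_2$ will do. If $a=b=c+1$, take $Z_1=Z_2$; the only common neighbor not adjacent to $Z_1$ is the subspace $Z_1$ itself.
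\end{proof}

\begin{prop}\label{key}
In types \emph{II} and \emph{III}, every covered pair is collinear.
\end{prop}

\begin{proof}
Let $X,Y$ have distance $d\geq2$ and a common neighbor. Let $Z_1,Z_2\in\cB\setminus\{X,Y\}$, with $Z_1=Z_2$ if $\L$ is finite, and let $A_0$ be any $a$-space. It suffices to construct a common neighbor $A\neq A_0$ of $X$ and $Y$ adjacent to neither $Z_1$ nor $Z_2$.

Put $D=X\cap Y$ and $t=\max\{1,c-\dim D\}$. We have $t<d$, because $d\geq2$ and $c<b$. We also have $c+t\leq a$, because $c<a$ and a common neighbor has dimension at least $2c-\dim D$.

We choose vectors $x_1,y_1,\ldots,x_t,y_t$ in this order, with $x_s\in X$ and $y_s\in Y$. Writing $U_0=0$ and $U_s=\<x_1,y_1,\ldots,x_s,y_s\>$, we require the following for each $Z\in\{Z_1,Z_2\}$.
\begin{itemize}
\item[(R1)] $x_s\notin D+\<x_1,\ldots,x_{s-1}\>$ and $y_s\notin D+\<y_1,\ldots,y_{s-1}\>$.
\item[(R2)] $x_s\notin Z+U_{s-1}$, unless this space contains $X$; and $y_s\notin Z+U_{s-1}+\<x_s\>$, unless this space contains $Y$.
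\item[(R3)] $x_1\notin Z+Y$ if $Z$ is collinear with $Y$.
\item[(R4)] $x_1\notin A_0$, unless $A_0$ contains $X$.
\end{itemize}
The subspaces in (R1) have codimension $d-s+1\geq2$ in $X$ and $Y$, respectively. When (R3) applies, it implies the condition $x_1\notin Z$ of (R2), and $X\not\subseteq Z+Y$ since $\dim(X+Y)\geq b+2$. So each vector must avoid one subspace of codimension at least 2, at most one proper subspace for each $Z$, and at most one further proper subspace. Lemma~\ref{avoid} allows this.

We claim that $\dim(Z+U_t)\geq b+t+1$. We have $x_1\notin Z$. If $Z+\<x_1\>$ contained $Y$, it would equal $Z+Y$, against (R3). Hence $\dim(Z+U_1)=b+2$. By (R2), each later step raises the dimension, unless $Z+U_{s-1}$ already contains $X+Y$. As $\dim(X+Y)=b+d\geq b+t+1$, the claim follows.

Now take a $(c-t)$-space $C\subseteq D$ and put $U=C+U_t$. By (R1), we have $\dim U=c+t\leq a$, and $U$ meets both $X$ and $Y$ in dimension $c\geq1$. By the claim,
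$$\dim(U\cap Z)\leq(c+t)+b-(b+t+1)=c-1.$$
Lemma~\ref{extend} extends $U$ to an $a$-space $A$ with the same intersections with $X,Y,Z_1,Z_2$. Since $A$ contains $x_1$ but not $X$, (R4) gives $A\neq A_0$.
\end{proof}

For the graphs left over by Lemma~\ref{easy} we use the following count. Its proof, in Section~\ref{finite}, depends only on (\ref{modular}).

\begin{prop}\label{count}
Let $\Gamma$ be finite of type \emph{III}, with $(a,b)\neq(c+1,c+1)$. Divide the pairs into classes according to their number of common neighbors. Then the collinear pairs form one class, and it is smaller than every other class.
\end{prop}

We can now read off collinearity without knowing the type or the parameters. Let $\cC$ be the set of covered pairs. Let $\cM$ consist of those $\{X,Y\}\in\cC$ for which $\Gamma(X,Y)$ is maximal, under inclusion, among the common neighborhoods of covered pairs.

\begin{prop}\label{recover}
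The set of collinear pairs is $\cM$ if $\cM\neq\emptyset$, and it is $\cC$ if $\cM=\emptyset\neq\cC$. If $\cC=\emptyset$, then $\Gamma$ is finite and the collinear pairs form the unique smallest class in the sense of Proposition~\ref{count}.
\end{prop}

\begin{proof}
Let $\Gamma$ have type I, so that all collinear pairs are covered. If $a<b$, then $\Gamma(X,Y)$ consists of the $a$-subspaces of $X\cap Y$. Every $(b-1)$-space is the intersection of a collinear pair, so $\cM$ is the set of collinear pairs. If $a>b$, argue dually with $X+Y$.

In types II and III, the sets $\cM$ and $\cC$ consist of collinear pairs by Proposition~\ref{key}. They are invariant under $\GL(V)$, so each is either empty or the set of all collinear pairs. If $\cC=\emptyset$, then Lemma~\ref{easy} shows that Proposition~\ref{count} applies.
\end{proof}

\subsection{Proof of Main Results~\ref{main1} and~\ref{main2}}

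Let $\varphi:\Gamma\to\Gamma'$ be an isomorphism, where $\Gamma$ is admissible and $\Gamma'$ belongs to either family, with $i'+j'\leq n'-1$. If $\Gamma'$ were not admissible, it would be one of the graphs excluded by Lemma~\ref{basic}$(iv)$. So both graphs are admissible. They are connected, hence $\varphi$ maps biparts to biparts. By Lemma~\ref{basic}$(ii)$, both or neither have type 0. Proposition~\ref{recover}, applied to the bipartite complements in the former case, shows that $\varphi$ preserves collinearity in both directions on each bipart.

\emph{On some bipart $\cB$, the map $\varphi$ is induced by a collineation or duality $\theta$.} If some bipart contains two non-collinear vertices, this is Theorem~\ref{chow}. Otherwise $\Gamma$ and $\Gamma'$, or their complements, are incidence graphs of points and hyperplanes. Dualizing $V'$ if necessary, we may assume that $\varphi$ maps points to points. The line through two points is the intersection of the hyperplanes containing both, so the Fundamental Theorem applies.

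\emph{The same $\theta$ induces $\varphi$ on the other bipart.} For $g\in\GL(V)$, the automorphisms $\varphi g\varphi^{-1}$ and $\theta g\theta^{-1}$ of $\Gamma'$ agree on $\varphi(\cB)$. By Lemma~\ref{basic}$(iii)$ they agree everywhere. Hence the stabilizer of an $a$-space $A$ fixes the subspace $\theta^{-1}(\varphi(A))$. The only proper nonzero subspace fixed by this stabilizer is $A$, so $\varphi(A)=\theta(A)$.

\emph{The parameters agree.} The existence of $\theta$ gives $n=n'$. If $\theta$ is a collineation, then $\L'\cong\L$ and $(i',j')=(i,j)$. If it is a duality, then $\L'\cong\L^{\op}$ and $(i',j')=(i^*,j^*)$. In that case $i'+j'\leq n-1$ forces $i+j=n-1$, and again $(i',j')=(i,j)$. In both cases $\theta$ preserves $\dim(A\cap X)$, by (\ref{perp}) for a duality. So the same intersection dimensions define adjacency in $\Gamma$ and in $\Gamma'$. All of $0,\ldots,\min\{a,b\}$ occur as intersection dimensions. Hence $k=k'$, and the two graphs can come from different families only if $k=i$.\qed

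\begin{rem}
As in \cite{DV}, the corresponding results for the graphs on a single set of $j$-spaces follow by passing to the bipartite double or the extended bipartite double.
\end{rem}

\section{The finite case}\label{finite}

It remains to prove Proposition~\ref{count}. Let $|\L|=q$ be a power of the prime $p$, and let $\nu$ be the $p$-adic valuation, scaled so that $\nu(q)=1$. The Gaussian coefficient $\gs md$ counts the $d$-subspaces of an $m$-space. For $0\leq d\leq m$ it is prime to $q$ and at least $q^{d(m-d)}$; otherwise it is zero. We use two standard counts, see \cite[Sections 9.3 and 9.5]{BCN}.
\begin{itemize}
\item[(C1)] In an $m$-space, the number of $d$-subspaces meeting a given $s$-subspace in dimension $w$ is $q^{(d-w)(s-w)}\gs sw\gs{m-s}{d-w}$.
\item[(C2)] The number of linear maps of rank $r$ from a $w$-space to a $u$-space is $q^{\binom r2}\gs ur\gs wr\prod_{h=1}^r(q^h-1)$.
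\end{itemize}

\begin{proof}[Proof of Proposition~\ref{count}]
Put $\alpha=a-c$ and $\beta=b-c$. These are positive and not both 1, so $N\geq2c+\alpha+\beta\geq5$. For $1\leq d\leq\min\{b,N-b\}$, the number of $b$-spaces at distance $d$ from a given one is $\kappa_d=q^{d^2}\gs bd\gs{N-b}d$. For $d\geq2$ we have
$$\kappa_d\geq q^{d(N-d)}\geq q^{2N-4}\geq q^{N+1}>\kappa_1.$$
Let $\lambda_d$ be the number of common neighbors of two $b$-spaces at distance $d$, so that $\lambda_0$ is the valency. It suffices to show that $\lambda_d\neq\lambda_1$ for $d\geq2$.

Fix $X\in\cB$ and a neighbor $A$ of $X$. Let $\mu_d$ be the number of neighbors $Y$ of $A$ at distance $d$ from $X$. As $\GL(V)$ is transitive on edges, double counting gives
\begin{equation}\label{double}
\kappa_d\lambda_d=\lambda_0\mu_d.
\end{equation}

To compute $\mu_d$, we first choose $D=X\cap Y$ and $E=X+Y$, and use the bar notation of (\ref{modular}). Let $u$ and $w$ be the codimensions of $\overline A\cap\overline X$ in $\overline X$ and in $\overline A$, respectively. Thus
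$$u=d-c+\dim(A\cap D),\qquad w=\dim(A\cap E)-c.$$
In $X^*$, the annihilator of $D$ is a $d$-space meeting the $\beta$-dimensional annihilator of $A\cap X$ in dimension $u$. In $V/X$, the $d$-space $E/X$ meets the $\alpha$-space $(A+X)/X$ in dimension $w$. So (C1) counts the choices of $D$ and $E$ with given $u$ and $w$.

Next we choose $\overline Y$, a complement of $\overline X$ in $E/D$. Fix a complement $T$ of $\overline A\cap\overline X$ in $\overline A$, and a complement $Y_0\supseteq T$ of $\overline X$ in $E/D$. The candidates for $\overline Y$ are the graphs of the $q^{d^2}$ linear maps $Y_0\to\overline X$. Such a map induces a map $f:T\to\overline X/(\overline A\cap\overline X)$ from a $w$-space to a $u$-space. Each $f$ arises $q^{d^2-uw}$ times, and $\overline A\cap\overline Y\cong\ker f$. By (\ref{modular}),
$$\dim(A\cap Y)=(c-d+u)+(w-\operatorname{rank}f).$$
So $Y$ is adjacent to $A$ precisely when $f$ has rank $r=u+w-d$. With (C2) we obtain
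$$\mu_d=\sum_{u,w}q^{e(u,w)}\gs\beta u\gs c{d-u}\gs\alpha w\gs{N-b-\alpha}{d-w}\gs ur\gs wr\prod_{h=1}^r(q^h-1),$$
where
$$e(u,w)=(d-u)(\beta-u)+(d-w)(\alpha-w)+d^2-uw+\binom r2.$$
The nonzero terms are those with
$$d-c\leq u\leq u_0,\qquad d-(N-b-\alpha)\leq w\leq w_0,\qquad u+w\geq d,$$
where $u_0=\min\{d,\beta\}$ and $w_0=\min\{d,\alpha\}$. Each has valuation $e(u,w)$.

In this range $e$ is strictly decreasing in $u$: raising $u$ by one lowers the first summand and changes the rest by $r-w=u-d<0$. The same holds for $w$. So, if $\mu_d\neq0$, the term $(u_0,w_0)$ is nonzero and is the only one of least valuation. The first two summands of $e$ vanish there. Since $\nu(\kappa_d)=d^2$, equation (\ref{double}) shows that either $\lambda_d=0$ or
$$\nu(\lambda_d/\lambda_0)=\binom{r_0}2-u_0w_0,\qquad\mbox{where } 0\leq r_0=u_0+w_0-d\leq\min\{u_0,w_0\}.$$
For $d=1$ the term $u_0=w_0=1$ is nonzero, and the valuation is $-1$. For $d\geq2$ we have $u_0w_0\geq2$ and $\binom{r_0}2<u_0w_0/2$, so the valuation is less than $-1$. Hence $\lambda_d\neq\lambda_1$.
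\end{proof}

\begin{rem}
Proposition~\ref{count} would be false without a restriction on $(a,b)$. For $q=2$, $N=4$, $a=b=2$ and $c=1$, every pair has exactly nine common neighbors. The exception allowed in the definition of a covered pair is what spares us a separate treatment of this graph.
\end{rem}

\end{document}
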